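\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bB}{\mathbf B}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\mov}[1]{\langle #1\rangle}

\title{Generalised pairs abundant along their log canonical centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a projective log canonical generalised pair with real boundary, arbitrary nef part, and pseudo-effective log canonical divisor $L$. We prove that it has a good log minimal model if and only if, on a resolution, the restricted Iitaka and numerical dimensions of $L$ agree along the whole variety and along each log canonical centre. When $L$ is the pullback of a big divisor, only the centres mapping into the augmented base locus have to be tested. The case of an ordinary rational pair with no such centre is a theorem of Birkar and Hu.
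\end{abstract}

\maketitle

\section{Introduction}

\textbf{Main results.}
The ground field is $\C$, and all pairs are projective. The nef part $M$ of a generalised pair $(X,B+M)$ is any nef $\R$-divisor on a birational model of $X$. It need not be NQC, that is, a positive combination of nef Cartier divisors.

Birkar and Hu \cite[Theorem 1.1]{BH} considered an lc pair $(X,B)$ with $B$ rational and $K_X+B\sim_\Q f^*D$, where $f$ is surjective and $D$ is big. They proved that it has a good log minimal model if no lc centre is mapped into $\bB_+(D)$. We replace this hypothesis by a necessary and sufficient one, and we allow generalised pairs.

Let $L$ be a pseudo-effective $\R$-divisor on a smooth projective variety $W$, and let $V\subseteq W$ be a subvariety. We use two invariants, defined in Section 3.
\begin{itemize}
\item The \emph{restricted Iitaka dimension} $\kappa(L,V)$. For a $\Q$-divisor, this is the dimension of the image of $V$ under the system $|mL|$ on $W$, with $m$ sufficiently divisible. It is $-\infty$ when $V\subseteq\bB(L)$.
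\item The \emph{restricted numerical dimension} $\nu(L,V)$. For a nef divisor, this is the numerical dimension of $L|_V$. It is $-\infty$ when $V\subseteq\bB_-(L)$.
\end{itemize}
We say that $L$ is \emph{abundant along} $V$ if $\kappa(L,V)=\nu(L,V)$. This is automatic for $V\subseteq \bB_-(L)$.

\begin{thm}\label{t-main}
Let $(X,B+M)$ be an lc generalised pair such that $L=K_X+B+M_X$ is pseudo-effective, and let $\pi\colon W\to X$ be a resolution. The following are equivalent:
\begin{enumerate}
\item $(X,B+M)$ has a good log minimal model;
\item $\pi^*L$ is abundant along $W$ and along the centre on $W$ of every lc place of $(X,B+M)$.
\end{enumerate}
\end{thm}

For ordinary klt pairs this is the criterion of Lai \cite{Lai} and Gongyo--Lehmann \cite{GL}. For ordinary lc pairs, Hashizume \cite[Corollary 1.3]{Ha1} gave a sufficient condition of a similar kind: log abundance, together with a condition on the stable base locus.

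Good minimal models for all pseudo-effective ordinary lc pairs were announced in 2026 \cite{OA1,OA2,LA}, so Theorem \ref{t-main} is new only when $M\neq0$. In that case abundance fails, even for big $L$ on a surface. The preprint \cite{OA2} gives minimal models when $B$ and $M$ are rational, but these need not be good. We do not use these three preprints.

\begin{cor}\label{c-1}
In the setting of Theorem \ref{t-main}, suppose that $L\sim_\R f^*D$, where $f\colon X\to Z$ is a surjective morphism to a normal projective variety and $D$ is a big $\R$-Cartier divisor. Then $(X,B+M)$ has a good log minimal model if and only if $\pi^*L$ is abundant along those centres of lc places that map into $\bB_+(D)$. In particular, it has one if no lc centre maps into $\bB_+(D)$.
\end{cor}

The last assertion holds over any algebraically closed field of characteristic zero, and it contains \cite[Theorem 1.1]{BH}. Earlier extensions of that theorem concern pairs with an ample divisor in the boundary. See Hashizume--Hu \cite{HH} for good minimal models, Tsakanikas--Xie \cite{TX} for the NQC case, and Hu--Huang \cite{HuH} for termination. For arbitrary nef parts, Hu--Liu \cite{HuL} constructed flips and proved relative existence criteria.

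The next statement sharpens the finite generation theorem for polarized pairs \cite[Corollary 1.3]{BH} to an equivalence.

\begin{cor}\label{c-2}
In the setting of Theorem \ref{t-main}, suppose that $L$ is a big $\Q$-divisor. Then $R(L)=\bigoplus_{m\geq0}H^0(X,\rd{mL})$ is finitely generated if and only if $\pi^*L$ is abundant along those centres of lc places that map into $\bB_+(L)$.
\end{cor}

For nef divisors no resolution is needed.

\begin{cor}\label{c-3}
Let $(X,B+M)$ be an lc generalised pair with $L=K_X+B+M_X$ nef. Then $L$ is semi-ample if and only if $\kappa(L,V)$ equals the numerical dimension of $L|_V$ for $V=X$ and for every lc centre $V$.
\end{cor}

For ordinary pairs it is enough to use sections on the normalisation of each centre \cite{FG}. This is known to fail for generalised pairs \cite{LX}. Example \ref{e-1} shows that it still fails when $L$ is big and $\bB(L)$ contains no lc centre.

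\medskip
\textbf{Outline of the proof.}
We first turn condition (2) into a condition on curves. That condition survives an LMMP and descends to the base of the Iitaka fibration, so we may assume that $L$ is big and the pair is dlt.

We then run an LMMP with scaling. Eventually each lc centre inherits the condition, and induction on dimension gives termination near $\rd B$. A recent theorem of Hashizume \cite{Ha2} gives termination elsewhere.

On the resulting model, $L$ is semi-ample on each lc centre, and it remains to glue sections. For generalised pairs the gluing relation can have infinite classes. However, global sections of multiples of $L$ are constant on these classes, and condition (2) supplies enough sections to make the general classes finite.

\medskip
\textbf{Plan of the paper.}
Section 2 fixes notation and states the results we quote. Section 3 treats the restricted dimensions. Section 4 produces the minimal model, and Section 5 proves semi-ampleness. The main results are deduced in Section 6.

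\section{Preliminaries}

\subsection{Divisors}
Let $L$ be an $\R$-Cartier divisor on a normal projective variety. We write $|L|_\R$ for the set of effective divisors $D\sim_\R L$, and $\bB(L)$ for the intersection of their supports. Put
\[
\bB_-(L)=\bigcup_A\bB(L+A),\qquad \bB_+(L)=\bigcap_A\bB(L-A),
\]
where $A$ runs over the ample $\R$-divisors.

For $L$ pseudo-effective and $v$ a divisorial valuation, $\sigma_v(L)$ is Nakayama's asymptotic order of vanishing, computed on a resolution. On a smooth variety, $L=P_\sigma(L)+N_\sigma(L)$ is the associated decomposition. We use the following facts from \cite[Chapters III and V]{Na} and \cite{ELMNP}.
\begin{itemize}
\item[(N1)] The function $\sigma_v$ is numerical, homogeneous and subadditive. It vanishes on nef divisors, and $\sigma_v(E)\le v(E)$ for $E\geq0$. If $G$ is pseudo-effective, then $\sigma_v(L+tG)\to\sigma_v(L)$ as $t\searrow0$.
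\item[(N2)] On a smooth variety, $\sigma_v(L)>0$ if and only if the centre of $v$ lies in $\bB_-(L)$.
\item[(N3)] For a surjective morphism $f$ of smooth varieties, $N_\sigma(f^*L)\geq f^*N_\sigma(L)$. Equality holds if $P_\sigma(L)$ is nef.
\item[(N4)] If $0\le E\le N_\sigma(L)$, then $N_\sigma(L-E)=N_\sigma(L)-E$. The hypothesis holds if $L=q^*L'+E$, with $q$ birational and $E\geq0$ exceptional.
\end{itemize}
We call $L$ \emph{good} if its pullback to some resolution has semi-ample $P_\sigma$. By (N3), goodness is preserved by surjective pullback. A nef good divisor is semi-ample.

\subsection{Generalised pairs}
From now on a \emph{pair} $(X,B+M)$ is a generalised pair in the sense of \cite{BZ}. We put $L=K_X+B+M_X$, and write $L_Y$, $L_i$, and so on for the corresponding divisors of other pairs.

On a log resolution $\pi\colon W\to X$ to which $M$ descends, define $B_W$ by $K_W+B_W+M_W=\pi^*L$. This defines the log discrepancies $a(v)$, and the lc and klt conditions. An \emph{lc place} is a divisorial valuation with $a(v)=0$, and its centre is an \emph{lc centre}. An lc pair is \emph{dlt} if, near the generic point of each lc centre, $(X,B)$ is log smooth and $M$ descends to $X$.

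Every lc pair has a crepant $\Q$-factorial dlt blowup. The lc centres of a dlt pair are the strata of $\rd B$, and they are normal. Adjunction to such a centre $V$ gives a dlt pair $(V,B_V+M_V)$ with divisor $L|_V$, whose lc centres are those of $X$ properly contained in $V$. See \cite{HanL} and \cite[Section 2]{HuL}.

\begin{lem}[{cf.\ \cite[Lemma 2.16]{HuL}}]\label{l-nklt}
Let $(X,B+M)$ be lc, and let $S$ be the reduced union of its lc centres.
\begin{enumerate}
\item $S$ is seminormal.
\item If $X$ is $\Q$-factorial and $L$ is big, then $cL\sim_\R K_X+\Delta+H$ for some $c>0$, some ample $H$, and some $\Delta\geq0$ with multiplier ideal $\mathcal I_S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On a log resolution write $-\rd{B_W}=E-S_W$, where $S_W=B_W^{=1}$ and $E\geq0$ is exceptional. Relative Kawamata--Viehweg vanishing shows that $\cO_X=\pi_*\cO_W(E)\to\pi_*\cO_{S_W}(E)$ is surjective. This map factors through $\pi_*\cO_{S_W}$. Hence $\pi_*\cO_{S_W}=\cO_S$ and $\pi_*\cO_W(-\rd{B_W})=\mathcal I_S$. As $S_W$ is seminormal, so is $S$.

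(2) Write $L\sim_\R2H_0+G$ with $H_0$ ample and $G\geq0$, and let $\pi$ also resolve $G$. Choose an exceptional $F\geq0$ with $\pi^*H_0-F$ ample. For small $\epsilon>0$, take a general $0\le G'\sim_\R M_W+\epsilon(\pi^*H_0-F)$ and put
\[
\Delta_W=B_W+\epsilon(F+\pi^*G)+G'.
\]
Then $\rd{\Delta_W}=\rd{B_W}$ and $K_W+\Delta_W\sim_\R\pi^*((1+\epsilon)L-\epsilon H_0)$. Take $\Delta=\pi_*\Delta_W$.
\end{proof}

We use seminormality in the following form. A function on the points of a seminormal complex scheme is regular if it becomes regular on a reduced finite cover.

\subsection{Minimal models and the LMMP with scaling}\label{s-mmp}
A \emph{good log minimal model} of $(X,B+M)$ is a birational $\Q$-factorial dlt pair $(Y,B_Y+M)$ with the following properties. The divisor $L_Y$ is semi-ample. The boundary $B_Y$ is the transform of $B$ plus the reduced exceptional divisor of $Y\bir X$. Every divisor contracted by $X\bir Y$ has strictly larger log discrepancy on $Y$.

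Let $(X,B+M)$ be lc, with $X$ $\Q$-factorial klt and $L$ pseudo-effective. Let $f\colon X\to T$ be a contraction, and let $A$ be ample with $L+A$ nef. For each $t>0$, the divisor $L+tA$ is $\R$-linearly equivalent to the log canonical divisor of an ordinary klt pair with big boundary. So we can run an LMMP$/T$ on $L$ with scaling of $A$,
\[
X=X_0\bir X_1\bir\cdots.
\]
Its nef thresholds $\lambda_i$ either reach $0$ or tend to $0$; see \cite{BCHM} and \cite[Section 4]{BZ}. Put $\lambda_{-1}=1$.

On a common resolution $p,q$ of $X$ and $X_i$, put
\[
E_{i,t}=p^*(L+tA)-q^*(L_i+tA_i).
\]
This divisor is affine in $t$. It is effective and $q$-exceptional for $0\le t\le\lambda_{i-1}$.

Let $H$ be an ample divisor on $T$ of degree at least $2\dim X$ on every curve. For positive $t\in[\lambda_i,\lambda_{i-1}]$, the divisor $L_i+tA_i$ is nef over $T$. By the bound on lengths of extremal rays, it becomes nef after adding the pullback of $H$. So (N4) gives
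\begin{equation}\label{eq-sigma}
\sigma_v(L+tA+f^*H)=v(E_{i,t})\qquad\text{for all }v.
\end{equation}

We shall also use the following three results.

\begin{thm}[{\cite[Theorem 1.1]{Ha2}}]\label{t-term}
Every LMMP on an ordinary klt pair with big log canonical divisor terminates.
\end{thm}

\begin{thm}[{\cite[Theorem 13.1]{Fu3}}]\label{t-bpf}
Let $X$ be normal and projective, let $\Delta\geq0$ with $K_X+\Delta$ $\R$-Cartier, and let $D$ be a nef Cartier divisor. Suppose that $aD-(K_X+\Delta)$ is ample for some $a>0$, and that $D$ is globally generated on the non-lc subscheme of $(X,\Delta)$. Then $D$ is semi-ample.
\end{thm}

The ideal of the non-lc subscheme contains the multiplier ideal.

\begin{thm}[{\cite[Sections 11 and 13]{CHLX}}]\label{t-cbf}
Let $(X,B+M)$ be lc, and let $g\colon X\to T$ be a contraction with $L\sim_\R0/T$.
\begin{enumerate}
\item There is an lc pair $(T,B_T+M_T)$ with $L\sim_\R g^*L_T$, whose boundary on every model of $T$ is the discriminant. Thus its lc places are, up to scaling, the nontrivial restrictions of the lc places of $X$.
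\end{enumerate}
Assume moreover that the pair on $X$ is dlt. Call $T$ and the images of the lc centres the \emph{strata} of $T$.
\begin{enumerate}
\setcounter{enumi}{1}
\item Each point of $T$ lies in a unique minimal stratum, which is unibranch at that point.
\item Let $V$ be an lc centre, with Stein factorisation $V\to T_V\to T$. Every component of the inverse image of a stratum of $T$ is a stratum of $T_V$.
\end{enumerate}
\end{thm}

For ordinary pairs, (2) and (3) are due to Koll\'ar \cite[Section 4.4]{Ko}. For NQC pairs see also \cite{LX}.

\section{Abundance along a subvariety}

\subsection{Restricted Iitaka dimension}
Let $X$ be normal and projective, $L$ an $\R$-Cartier divisor, and $V\subseteq X$ a subvariety. If $V\subseteq\bB(L)$, put $\kappa(L,V)=-\infty$. Otherwise choose $D\in|L|_\R$ not containing $V$. Then $\kappa(L,V)$ is the transcendence degree of the image of $\cO(X\setminus\Supp D)$ in $\C(V)$.

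Note that a nonzero rational function $\phi$ lies in $\cO(X\setminus\Supp D)$ exactly when $D+\epsilon\dv\phi\geq0$ for some $\epsilon>0$.

\begin{lem}\label{l-kappa}
\begin{enumerate}
\item The number $\kappa(L,V)$ does not depend on $D$. Given finitely many subvarieties not contained in $\bB(L)$, some member of $|L|_\R$ contains none of them.
\item If $f\colon X'\to X$ is a contraction of normal varieties, then $\kappa(f^*L,V')=\kappa(L,f(V'))$.
\item If $X$ is smooth, $0\le E\le N_\sigma(L)$ and $V\not\subseteq\Supp E$, then $\kappa(L,V)=\kappa(L-E,V)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $D^1,\dots,D^s\in|L|_\R$. Being $\R$-Cartier and being mutually $\R$-linearly equivalent are rational linear conditions on the coefficients. So we can write $D^i=\sum_jr_jD^i_j$ with $r_j>0$, where $D^i_j$ is an effective $\Q$-Cartier divisor with the same support as $D^i$, and $D^i_j\sim_\Q D^1_j$.

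If $D^i$ does not contain $V$, the transcendence degree computed from $D^i$ is the dimension of the image of $V$ under $|mD^1_1|$, for $m$ sufficiently divisible. This is independent of $i$. For the second claim, choose one $D^i$ for each subvariety, and combine general members of the systems $|mD_j^1|$.

(2) Suppose $f^*L+\sum a_j\dv\phi_j\geq0$. We may take the $a_j$ linearly independent over $\Q$. Restricting to the generic fibre shows that each $\dv\phi_j$ is vertical, so $\phi_j\in\C(X)$. Thus $|f^*L|_\R=f^*|L|_\R$. Now use $f_*\cO_{X'}=\cO_X$.

(3) We have $|L|_\R=E+|L-E|_\R$. Applying this to $D+\epsilon\dv\phi$ shows that the complements of $D$ and $D-E$ have the same regular functions.
\end{proof}

\subsection{Restricted numerical dimension}
We follow the approach of \cite{BDPP,Le}. Let $W$ be smooth and projective, $H$ a very ample divisor, and $V\subseteq W$ a subvariety of dimension $d$.

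A \emph{$V$-model} is a resolution $\pi\colon W'\to W$ that is an isomorphism over the generic point of $V$. On $W'$ we keep the letter $V$ for the birational transform and $H$ for the pullback. A \emph{minorant} of a divisor $G$ along $V$ is a nef divisor $N$ on a $V$-model such that
\[
\pi^*G\equiv N+E,\qquad E\geq0,\qquad V\not\subseteq\Supp E.
\]
It remains a minorant if we add to $G$ an ample divisor, or an effective divisor not containing $V$.

If $V\subseteq\bB_-(L)$, put $\nu(L,V)=-\infty$. Otherwise put
\[
\mov{L^k}\cdot V=\inf_{A}\ \sup_N\ N^k\cdot H^{d-k}\cdot V,
\]
where $A$ runs over the ample divisors and $N$ over the minorants of $L+A$ along $V$. Then $\nu(L,V)$ is the largest $k\le d$ for which this number is positive.

\begin{lem}\label{l-nu}
Let $V$ be a subvariety and $C$ a curve of $W$, neither contained in $\bB_-(L)$.
\begin{enumerate}
\item If $P=P_\sigma(\pi^*L)$ is nef on some $V$-model, then $\mov{L^k}\cdot V=P^k\cdot H^{d-k}\cdot V$.
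\item We have $\mov L\cdot C=\inf_\pi P_\sigma(\pi^*L)\cdot C$, where $\pi$ runs over the $C$-models.
\item Let $f\colon W_1\to W$ be a surjective morphism of smooth projective varieties, and let $C_1$ be a curve mapping onto $C$ with degree $e$. Then $\mov{f^*L}\cdot C_1=e\,\mov L\cdot C$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a $V$-model $\pi$ and an ample $A$. Put $P_t=P_\sigma(\pi^*(L+tA))$, so that $P_t\to P_0$ by (N1). Let $N$ be a minorant of $L+tA$ along $V$. By (N3), on a common $V$-model, $P_t-N$ is numerically equivalent to an effective divisor not containing $V$. Taking $V=C$ gives the inequality $\le$ in (2).

(1) For $A'$ ample on the model, $P+A'-P_t$ is ample when $t$ is small. Hence $N^k\cdot H^{d-k}\cdot V\le(P+A')^k\cdot H^{d-k}\cdot V$. Letting $A'\to0$ gives one inequality. The other holds because $P$ is a minorant of $L$.

(2) Choose an integral divisor $G$ such that, with $L_m=\lceil mL\rceil+G$, every $L_m-mL$ is ample. Let $\mathcal J_m=\mathcal J(\|L_m\|)$ be the asymptotic multiplier ideal. By \cite[Section 11.2]{Laz}, the sheaf
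\[
\mathcal J_m\otimes\cO_W(K_W+(\dim W+1)H+L_m)
\]
is globally generated, and subadditivity gives $v(\mathcal J_m)\le\sigma_v(L_m)\le m\sigma_v(L)$ for every $v$.

By (N2), $\mathcal J_m$ is trivial at the generic point of $C$. Take a $C$-model $\pi$ on which it becomes $\cO(-F)$. Then $F\le mN_\sigma(\pi^*L)$. For some ample $A$ independent of $m$, the divisor $\pi^*(L+A/m)-F/m$ is nef, so it is a minorant of $L+A/m$. Its degree on $C$ is at least $P_\sigma(\pi^*L)\cdot C$. Letting $m\to\infty$ gives the inequality $\geq$.

(3) Every $C$-model of $W$ is dominated by a $C_1$-model of $W_1$. Pulling back minorants gives $\geq$. Part (2) and (N3) give $\le$.
\end{proof}

\begin{lem}\label{l-nec}
A good divisor $L$ on $W$ is abundant along every subvariety $V$.
\end{lem}

\begin{proof}
Take a resolution $\pi$ with $P_\sigma(\pi^*L)\sim_\R h^*G$, where $h$ is a contraction and $G$ is ample. Let $\Sigma\subseteq\bB_-(L)$ be the image of $N_\sigma(\pi^*L)$. We may assume that $V\not\subseteq\Sigma$.

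Over $W\setminus\Sigma$, the morphism $h$ contracts the fibres of $\pi$, so $h\pi^{-1}$ is regular there. Resolving its graph and using (N3), we may assume that $\pi$ is a $V$-model. By Lemmas \ref{l-kappa} and \ref{l-nu}(1), both restricted dimensions equal $\dim h(V)$.
\end{proof}

The converse direction uses only the following consequence of abundance. We call $L$ \emph{weakly abundant along} $V$ if there is a dense open $V^0\subseteq V$, disjoint from $\bB(L)$, such that
\[
\kappa(L,C)=0\quad\Longrightarrow\quad\mov L\cdot C=0
\]
for every curve $C\subseteq V$ meeting $V^0$.

\begin{lem}\label{l-weak}
We always have $\kappa(L,V)\le\nu(L,V)$. If $\kappa(L,V)=\nu(L,V)\geq0$, then $L$ is weakly abundant along $V$.
\end{lem}

\begin{proof}
Let $r=\kappa(L,V)\geq0$, and choose $D\in|L|_\R$ not containing $V$. Pick $\phi_1,\dots,\phi_r$ regular off $D$ and algebraically independent on $V$. Resolve the map $\psi=[1:\phi_1:\dots:\phi_r]$ by blowups over $\Supp D$, and let $Q$ be the pullback of the hyperplane at infinity. For some $\epsilon>0$, the pullback of $D$ is at least $\epsilon Q$. So $\epsilon Q$ is a minorant of $L$, and $\nu(L,V)\geq r$.

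Suppose that $\nu(L,V)=r$. Choose $V^0\subseteq V\setminus\Supp D$ on which the fibres of $\psi$ have pure dimension $d-r$. Let $C\subseteq V$ meet $V^0$, with $\kappa(L,C)=0$. Each $\phi_j$ is then a constant $c_j$ on $C$, and so $r<d$.

There is a chain of subvarieties
\[
V=Z_0\supset Z_1\supset\dots\supset Z_{d-1}=C
\]
in which $Z_j$ is a component of the intersection of $Z_{j-1}$ with a divisor not containing $Z_{j-1}$. For $j\le r$ we use the member $\{\phi_j=c_j\}$ of $|Q|$. For $j>r$ we use a member of $|mH|$, with $m$ large and fixed.

Let $N$ be a minorant of $L+A$ along $C$. As $N$, $Q$ and $H$ are nef, the chain gives
\begin{align*}
N\cdot C&\le m^{d-r-1}\,N\cdot Q^r\cdot H^{d-r-1}\cdot V\\
&\le c\,\bigl(\tfrac12(N+\epsilon Q)\bigr)^{r+1}\cdot H^{d-r-1}\cdot V,
\end{align*}
with $c$ independent of $N$ and $A$. Now $\frac12(N+\epsilon Q)$ is a minorant of $L+A/2$ along $V$. Therefore $\mov L\cdot C\le c\,\mov{L^{r+1}}\cdot V=0$.
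\end{proof}

\begin{lem}\label{l-inv}
\begin{enumerate}
\item Let $f\colon W_1\to W$ be a contraction of smooth varieties. Then $f^*L$ is weakly abundant along $V_1$ if and only if $L$ is so along $f(V_1)$.
\item If $0\le E\le N_\sigma(L)$ and $V\not\subseteq\Supp E$, then $L$ is weakly abundant along $V$ if and only if $L-E$ is.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use Lemmas \ref{l-kappa}(2) and \ref{l-nu}(3), together with two remarks. A curve $C_1$ contracted by $f$ imposes no condition, since $\mov{f^*L}\cdot C_1\le f^*L\cdot C_1=0$. Every curve through a general point of $f(V_1)$ is the image of a curve meeting a given dense open subset of $V_1$.

(2) By (N3) and (N4), $L$ and $L-E$ have the same positive part on every resolution. Apply Lemmas \ref{l-kappa}(3) and \ref{l-nu}(2).
\end{proof}

Let $(X,B+M)$ be lc with $L$ pseudo-effective. Call a valuation \emph{essential} if it is trivial, or if it is an lc place with $\sigma_v(L)=0$. We say that the pair \emph{satisfies} (A) if, on a resolution, the pullback of $L$ is weakly abundant along the centre of every essential valuation. By Lemma \ref{l-inv}(1), this does not depend on the resolution.

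\begin{lem}\label{l-transfer}
Let $(Y,B_Y+M)$ and $(X,B+M)$ be birational lc pairs with the same nef part. Suppose that $p^*L_Y=q^*L+E$ on a common resolution, with $E\geq0$ exceptional over $X$. Then one pair satisfies \emph{(A)} if and only if the other does, and $L_Y$ is good if and only if $L$ is.
\end{lem}

\begin{proof}
By (N4) the positive parts agree, and $a(v)+\sigma_v$ is the same for both pairs. So they have the same essential valuations. These satisfy $v(E)=0$, and Lemma \ref{l-inv}(2) applies.
\end{proof}

\section{Minimal models and termination under condition (A)}

A vertical divisor for a contraction $f\colon X\to T$ is \emph{very exceptional} if every prime divisor of $T$ is dominated by a prime divisor outside its support. The next three statements adapt arguments of \cite[Sections 3 and 4]{Bi} and \cite{BH2}.

\begin{lem}\label{l-contract}
In the setting of \ref{s-mmp}, suppose that $L\sim_\R f^*D+N$ with $N\geq0$, and that one of the following holds:
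\begin{enumerate}
\item[(a)] $D$ is ample, and $\sigma_G(L)=\operatorname{coeff}_GN$ for every component $G$ of $N$;
\item[(b)] $D$ is big, this equality holds for every horizontal component, and the vertical part of $N$ is very exceptional.
\end{enumerate}
Then the LMMP$/T$ with scaling terminates, and it contracts exactly the components of $N$.
\end{lem}

\begin{proof}
Since $L\equiv N/T$, only components of $N$ can be contracted. Let $G$ be a component, horizontal in case (b), and let $H$ be as in \eqref{eq-sigma}. Write $cD\sim_\R H+F$, with $F\geq0$ and $G\not\subseteq\Supp f^*F$. Then
\[
(1+c)L\sim_\R(L+f^*H)+f^*F+cN.
\]
Subadditivity gives $\sigma_G(L+f^*H)\geq\operatorname{coeff}_GN>0$. By (N1) and \eqref{eq-sigma}, $G$ is contracted.

In case (b), take $i$ after the last divisorial contraction. Then $N_i$ is very exceptional. For $j\geq i$, the divisor $N_i+\lambda_jA_i$ is nonnegative on every curve over $T$ that meets the locus where $X_i\bir X_j$ is an isomorphism. So $N_i$ is nonnegative on the very general curves over $T$ of each of its components. The negativity lemma \cite[Lemma 3.3]{Bi} gives $N_i=0$.

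In both cases we reach a model with $L_i\sim_\R0/T$.
\end{proof}

\begin{prop}\label{p-good}
An lc pair has a good log minimal model if and only if $L$ is good.
\end{prop}

\begin{proof}
Let $Y$ be a good log minimal model. By the negativity lemma, the pullback of $L$ to a common resolution is that of $L_Y$ plus an effective divisor exceptional over $Y$. So $L$ is good.

Conversely, take a high log resolution $W$, with boundary the transform of $B$ plus the reduced exceptional divisor. Then $L_W\sim_\R h^*G+N_\sigma(L_W)$, with $h$ a contraction and $G$ ample. The support of $N_\sigma(L_W)$ contains every exceptional divisor that is not an lc place of $X$. Lemma \ref{l-contract}(a) contracts $N_\sigma(L_W)$, and the outcome is a good log minimal model.
\end{proof}

\begin{lem}\label{l-linear}
Let $(X,B+M)$ be lc with $L$ good, and let $A\geq0$ be an $\R$-Cartier divisor containing no lc centre. There is $\delta>0$ such that $t\mapsto\sigma_v(L+tA)$ is affine on $[0,\delta]$ for every $v$.
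\end{lem}

\begin{proof}
Pass to a high log resolution, with boundary the effective part of the crepant boundary. Run the LMMP of Lemma \ref{l-contract}(a). It has finitely many steps, so it is also an LMMP on $L+tA$ for all small $t$. For such $t$, these operations change $\sigma_v(L+tA)$ by an affine function.

We may thus assume that $X$ is $\Q$-factorial klt, that $(X,B+\epsilon A+M)$ is lc for some $\epsilon>0$, and that $L$ is the pullback of an ample divisor under a contraction $X\to T$.

Run an LMMP$/T$ on $L+\epsilon A$ with scaling of an ample divisor $G$. By \eqref{eq-sigma}, there is $c_0$ such that $\sigma_v(L+\epsilon A+tG+cL)$ is independent of $c\geq c_0$, for all $v$ and all $t\in(0,1]$. Let $t\to0$ and divide by $1+c$. We find that $\sigma_v(L+sA)$ is proportional to $s$ for $0\le s\le\epsilon/(1+c_0)$.
\end{proof}

\begin{prop}\label{p-big}
If $(X,B+M)$ satisfies \emph{(A)}, there is an lc pair $(Z,B_Z+M_Z)$ satisfying \emph{(A)}, with $\dim Z\le\dim X$ and $L_Z$ big, such that $L$ is good whenever $L_Z$ is.
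\end{prop}

\begin{proof}
Choose $D\in|L|_\R$. Let $\mathbb F$ be the algebraic closure in $\C(X)$ of the fraction field of $\cO(X\setminus\Supp D)$. Apply \cite{AK} to a log resolution of the pair. We obtain a birational morphism $\pi\colon Y\to X$ and an equidimensional contraction $f\colon Y\to Z$, with $Z$ smooth and $\C(Z)=\mathbb F$. Here $Y$ is $\Q$-factorial and toroidal, $M$ descends to $Y$, and the effective part $B_Y$ of the crepant boundary is supported on the toroidal boundary. So $(Y,B_Y+M)$ is lc, and
\[
L_Y\sim_\R D_Y:=\pi^*D+E,
\]
with $E\geq0$ exceptional. By Lemma \ref{l-transfer}, this pair satisfies (A).

Let $D_Z$ be the largest divisor with $N:=D_Y-f^*D_Z\geq0$. The vertical part of $N$ is very exceptional. Each nonzero $\phi\in\cO(X\setminus\Supp D)$ satisfies $D_Z+\epsilon\dv\phi\geq0$ for small $\epsilon$, so $D_Z$ is big.

Let $W\to Y$ be a resolution, let $D_W$ be the pullback of $D_Y$, and put $P=D_W-N_\sigma(D_W)\geq0$. If $\dim Z<\dim X$, take a very general complete intersection curve $C$ in a very general fibre of $W\to Z$. Then $\kappa(D_W,C)=0$. Also $C$ misses $\bB_-(P)$, which is a countable union of subvarieties of codimension at least two. Lemma \ref{l-nu}(2) and condition (A) give
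\[
P\cdot C=\mov{D_W}\cdot C=0.
\]
So $P$ is vertical.

Lemma \ref{l-contract}(b) now gives an LMMP $Y\bir Y'$ over $Z$ with $L_{Y'}\sim_\R f'^*D_Z$. Theorem \ref{t-cbf}(1) gives an lc pair on $Z$ with $L_Z\sim_\R D_Z$. An essential lc place of $Z$ is, up to scaling, the restriction of an lc place of $Y'$, and the latter is essential too. So (A) descends to $Z$ by Lemmas \ref{l-transfer} and \ref{l-inv}(1). If $L_Z$ is good, then so are $L_{Y'}$ and $L$.
\end{proof}

The induction on dimension rests on the following lemma.

\begin{lem}\label{l-restrict}
Let $(X,B+M)$ be a $\Q$-factorial dlt pair satisfying \emph{(A)}, and let $V$ be an lc centre. Let $D\in|L|_\R$ and $A\geq0$ contain no lc centre. Suppose that there are numbers $\lambda_i\geq0$ tending to $0$, and small birational maps $X\bir X_i$ to $\Q$-factorial varieties, such that:
\begin{itemize}
\item $L_i+\lambda_iA_i$ is nef;
\item $X\bir X_i$ is an isomorphism on $X\setminus\Supp D$;
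\item the transform $V_i$ of $V$ is normal, and $X\bir X_i$ and its inverse are isomorphisms at the generic points of all prime divisors of $V$ and $V_i$ respectively.
\end{itemize}
Then $(V,B_V+M_V)$ satisfies \emph{(A)}.
\end{lem}

\begin{proof}
Take resolutions $W\to X$ and $U\to V$ that are isomorphisms over the smooth loci. We compute the invariants of $L$ on $W$ and those of $L|_V$ on $U$.

Let $V'\subseteq V$ be an lc centre of $X$. Both $X$ and $V$ are smooth at its generic point. Since $D$ does not contain $V'$, the lc places over $V'$ are essential, and $V'\not\subseteq\bB(L|_V)$.

Let $C\subseteq V'$ be a curve meeting a sufficiently small dense open subset, with $\kappa(L|_V,C)=0$. Then $\kappa(L,C)=0$, so $\mov L\cdot C=0$. Put $n_i=(L_i+\lambda_iA_i)\cdot C_i$, where $C_i$ is the transform of $C$. By the negativity lemma, the pullback of $L_i+\lambda_iA_i$ is a minorant of $L+\lambda_iA$ along $C$. Hence $n_i\to0$.

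The map $V\bir V_i$ is small, and it takes $(L+\lambda_iA)|_V$ to the nef divisor $(L_i+\lambda_iA_i)|_{V_i}$. By (N4) and Lemma \ref{l-nu}(1),
\[
\mov{L|_V}\cdot C\le\mov{(L+\lambda_iA)|_V}\cdot C=n_i.
\]
So $\mov{L|_V}\cdot C=0$, as required.
\end{proof}

The next proof is a form of special termination \cite{Fu2}. The use of Cartier indices to handle non-NQC nef parts comes from \cite{HuL}. The last step is as in \cite[Lemma 2.3]{HuH}.

\begin{prop}\label{p-term}
Assume that condition \emph{(A)} implies goodness in dimension less than $n$. Let $(X,B+M)$ be an $n$-dimensional $\Q$-factorial dlt pair satisfying \emph{(A)}, with $L$ big. Then every LMMP on $L$ with scaling of an ample divisor $A$ terminates.
\end{prop}

\begin{proof}
Suppose that the LMMP is infinite, so that $\lambda_i\to0$. Take $A$ effective and general.

\emph{Step 1: set-up.}
There are finitely many lc centres. After dropping finitely many steps, every step is a flip and is an isomorphism at the generic point of every lc centre. Condition (A) is preserved by Lemma \ref{l-transfer}. The divisor $A$ need no longer be ample, but it contains no lc centre.

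For an lc place $v$, we have $\sigma_v(L+\lambda_iA)=v(E_{i,\lambda_i})=0$, so $v$ is essential. By (A) and Lemma \ref{l-kappa}, some $D\in|L|_\R$ contains no lc centre. The $i$-th flipping locus lies in $\Supp D_i$.

Suppose that some lc centre meets infinitely many flipping loci, and let $V$ be a minimal such centre. Then $\dim V>0$. We may assume that all flips avoid the lc centres properly contained in $V$.

For a divisorial valuation $w$ of $\C(V)$, let $a_i(w)$ be its log discrepancy on $(V_i,B_{V_i}+M_V)$, and put $d_i(w)=w(D_i|_{V_i})$. On a common resolution, the pullbacks of $D_i$ and $D_{i+1}$ differ by an effective divisor whose support is the whole inverse image of the flipping locus. By adjunction, $a_i(w)+d_i(w)$ is independent of $i$, and $d_{i+1}(w)\le d_i(w)$. The inequality is strict exactly when the centre of $w$ on $V_i$ lies in the flipping locus. Equivalently, its centre on $V_{i+1}$ lies in the flipped locus.

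\emph{Step 2: eventually no divisor of $V_i$ lies in a flipping or flipped locus.}
Let $G$ be a prime divisor of $V_{i+1}$ in the flipped locus, and let $w$ be its valuation. Then $0<a_0(w)<1$, and the centre of $w$ on $V_0$ meets the klt locus. Only finitely many valuations have these properties.

We claim that the Cartier index $m$ of any prime divisor of $X_{i+1}$ at the generic point of $G$ is at most $1/a_0(w)$. Work near that point, and consider the ordinary dlt pair $(X_{i+1},\rd{B_{i+1}})$. Its different $\Theta$ on $V_{i+1}$ is at most $B_{V_{i+1}}$.

The index one cover has degree $m$, is \'etale over the smooth locus, and has one point over each general point of $G$. The pulled back pair is dlt. The components of the inverse image of $V_{i+1}$ are minimal lc centres, so they are normal and disjoint. Hence there is only one, and it has ramification index $m$ along $G$. Since the different on the cover is effective, the Hurwitz formula gives
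\[
1\geq m(1-\operatorname{coeff}_G\Theta)\geq m\,a_0(w).
\]
This proves the claim.

It follows that, for each such $w$, the number $d_{i+1}(w)$ lies in a fixed finitely generated submonoid of $\R_{\geq0}$. It drops at each occurrence of $w$, so $w$ occurs only finitely often.

After the last such occurrence, any divisor of $V_i$ in the flipping locus is a component of $D_i|_{V_i}$ that gets contracted, and no new components appear. This too happens only finitely often. Dropping finitely many more steps, we may apply Lemma \ref{l-restrict}. By the induction hypothesis, $L|_V$ is good.

\emph{Step 3: termination near $V$.}
Apply Lemma \ref{l-linear} to $L|_V$ and $A|_V$ to get $\delta>0$. There are infinitely many $i$ with $\lambda_i<\lambda_{i-1}\le\delta$. For such $i$, Step 2 and (N4) give
\[
\sigma_w\bigl((L+tA)|_V\bigr)=w(E_{i,t}|_V)\qquad\text{for }t\in[\lambda_i,\lambda_{i-1}].
\]
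Both sides are affine on $[0,\delta]$, so they agree at $t=0$. That is,
\[
d_0(w)-d_i(w)=\sigma_w(L|_V).
\]
The function $d_i$ is therefore the same for all these $i$. But a flip meeting $V_i$ lowers $d_i(w)$ for some $w$. This contradicts the choice of $V$.

\emph{Step 4: termination away from $\rd B$.}
We may now assume that all flips avoid $\rd B$. They are then flips for the klt pair $(X,B-\epsilon\rd B+M)$, whose log canonical divisor is big for small $\epsilon>0$. By Lemma \ref{l-nklt}(2), they are flips for an ordinary klt pair with big log canonical divisor. This contradicts Theorem \ref{t-term}.
\end{proof}

\section{Semi-ampleness}

We glue sections by taking norms, as in Fujino's construction of admissible sections \cite{Fu1}, along the stratification of Koll\'ar's gluing theory \cite{Ko}. The reduction to generic finiteness on each stratum also appears in Hacon--Xu \cite{HX}. Here that finiteness comes from global sections, and not from pluricanonical representations.

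\begin{lem}\label{l-glue}
Let $(X,B+M)$ be $\Q$-factorial dlt, let $S=\rd B$, and suppose that $L\sim_\R cD$ with $c>0$ and $D$ Cartier. Assume that for every lc centre $V$, the divisor $D|_V$ is semi-ample, with contraction $g_V\colon V\to T_V$, and $\kappa(D,V)=\dim T_V$. Then $\cO_S(D)$ is semi-ample.
\end{lem}

\begin{proof}
\emph{Step 1: the gluing relation.}
Replacing $D$ by a multiple, we may assume that $|D|$ maps each $V$ onto a variety of dimension $\dim T_V$. We may also assume that $\cO_V(D)=g_V^*\mathcal H_V$, where $\mathcal H_V=g_{V*}\cO_V(D)$ is an ample line bundle.

Let $C_V$ be the total space of $\mathcal H_V^{-1}$ minus its zero section. Sections of $\cO_V(mD)$ are the regular functions on $C_V$ that are homogeneous of degree $m$. An inclusion $V'\subset V$ induces a finite $\C^*$-equivariant map $C_{V'}\to C_V$. These maps generate an equivalence relation $\sim$ on $C=\bigsqcup_VC_V$.

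The scheme $S$ is seminormal, and its components meet in unions of lc centres. So a homogeneous regular function on $C$ that is constant on $\sim$-classes defines a section of a multiple of $D$ on $S$. Fix $x_0\in C$. It is enough to find such a function of positive degree that is nonzero at $x_0$.

Apply Theorem \ref{t-cbf} to each $g_V$. Define the \emph{level} of a point of $C_V$ as the dimension of the minimal stratum containing its image in $T_V$. By Theorem \ref{t-cbf}(3), equivalent points have the same level.

For a stratum $N\subseteq T_V$, let $C_N$ be the normalisation of $C_V|_N$. Let $C^k$ be the disjoint union of the $C_N$, over all $V$ and all strata $N\subseteq T_V$ of dimension $k$. By Theorem \ref{t-cbf}(2), each point of level $k$ has exactly one preimage in $C^k$.

The maps $C_{V'}\to C_V$ induce finite surjective maps between components of $C^k$, which we call \emph{arrows}. Call a component \emph{principal} if $N=T_V$. Every component is principal or is the target of an arrow from a principal one.

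\emph{Step 2: finiteness.}
A basis of $H^0(X,D)$ defines a morphism $\Psi$ from $C^k$ to an affine space, compatible with all arrows. By hypothesis $\Psi$ is generically finite on the principal components, and hence on all components.

There are countably many chains of arrows, traversed in either direction. So all points linked by a chain to a very general $x\in C^k$ are isolated in the fibre $\Psi^{-1}\Psi(x)$, and they form a finite set.

Each chain ending in a principal component defines a closed correspondence in $C^k\times C^k$. Let $R$ be the reduced union of those irreducible components of these correspondences that dominate a component of the first factor. By the finiteness just proved, $R$ has finitely many components. Thus $R$ is finite and surjective over $C^k$, and it is $\C^*$-invariant.

Every point $y$ of a fibre $R_x$ is linked to $x$. For very general $x$, the fibre $R_x$ consists of all the points of principal components that are linked to $x$.

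\emph{Step 3: construction of the function.}
By induction on $k$, we construct a function $s_k$ on the points of level at most $k$ such that:
\begin{itemize}
\item $s_k$ is homogeneous of positive degree and constant on $\sim$-classes;
\item its pullback to $C^j$ is regular for all $j\le k$;
\item $s_k(x_0)\neq0$ if $x_0$ has level at most $k$.
\end{itemize}
We start with the empty function $s_{-1}$.

Suppose $\dim T_V=k$. The union $N_V$ of the proper strata of $T_V$ is seminormal, by Theorem \ref{t-cbf}(1) and Lemma \ref{l-nklt}(1). So $s_{k-1}$ defines a section of a power of $\mathcal H_V$ on $N_V$.

Replace $s_{k-1}$ by a high power. By ampleness it extends to a homogeneous regular function $t$ on all the principal components of $C^k$. If $x_0$ has level $k$, the finite set $R_{x_0}$ lies over the complements of the $N_V$, so we can arrange that $t$ has no zero on it.

Let $u$ be the norm of $\mathrm{pr}_2^*t$ under $\mathrm{pr}_1\colon R\to C^k$. It is regular, because $C^k$ is normal. At every point $x$, the value $u(x)$ is a product of $e(x)$ values $t(y)$ with $y\in R_x$, where $e(x)$ is the degree of $R$ over the component of $x$.

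By the description of the very general fibres, $u$ and $e$ are compatible with all arrows. If $x$ has level less than $k$, every factor equals $s_{k-1}(x)$, so $u(x)=s_{k-1}(x)^{e(x)}$. Let $e_0$ be a common multiple of the degrees $e(x)$. Put $s_k=u^{e_0/e}$ on level $k$, and $s_k=s_{k-1}^{e_0}$ on lower levels. This function has the three properties.

For the largest $k$, the function $s_k$ is the one we wanted.
\end{proof}

\begin{prop}\label{p-semiample}
Let $(X,B+M)$ be $\Q$-factorial dlt, with $L$ nef and big. Assume that for every lc centre $V$, the divisor $L|_V$ is semi-ample, with contraction $V\to T_V$, and $\kappa(L,V)=\dim T_V$. Then $L$ is semi-ample.
\end{prop}

\begin{proof}
We first reduce to a rational divisor. Choose $D\in|L|_\R$ containing no lc centre, and let $\mathcal V$ be the smallest rational linear space of divisors containing $D$. Fix a small $\epsilon>0$. Every $D'\in\mathcal V$ sufficiently close to $D$ has these properties:
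\begin{itemize}
\item $D'$ is big and has the same support as $D$, so $\kappa(D',V)=\dim T_V$;
\item $D'|_V$ is $\R$-linearly equivalent to the pullback of an ample divisor on $T_V$, since being a pullback is a rational linear condition;
\item the boundary $B+(1+\epsilon)D'-D$ gives a dlt pair with the same lc centres, whose log canonical divisor is $\R$-linearly equivalent to $(1+\epsilon)D'$.
\end{itemize}

We check that $D'$ is also nef. Write $D=\sum r_jD_j$ with $r_j>0$, where the $D_j$ are $\Q$-divisors as above forming a basis of $\mathcal V$. The $r_j$ are linearly independent over $\Q$.

Consider an extremal ray that is negative for some $D_j$, and a curve $\Gamma$ of least degree on it. The bound on lengths gives $D_j\cdot\Gamma\geq-2\dim X$ for all $j$, and these numbers have bounded denominators. Also $D\cdot\Gamma\neq0$, by linear independence. Hence $D\cdot\Gamma\geq\alpha$ for a fixed $\alpha>0$. By the cone theorem, $D+\sum s_jD_j$ is nef for all small $s_j\geq0$. So the nef divisors form a neighbourhood of $D$ in $\mathcal V$.

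Thus $D$ is a positive combination of nef $\Q$-divisors with the listed properties. We may therefore assume that $L\sim_\R cD$ with $D$ Cartier.

By Lemma \ref{l-glue}, a multiple of $D$ is globally generated on $\rd B$. Take $\Delta$ as in Lemma \ref{l-nklt}(2). The non-lc subscheme of $(X,\Delta)$ is a subscheme of $\rd B$, so Theorem \ref{t-bpf} shows that $D$ is semi-ample.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Proposition \ref{p-good} and Lemma \ref{l-nec}, (1) implies (2). By (N2) and Lemma \ref{l-weak}, (2) implies (A). It remains to show that (A) implies that $L$ is good. We use induction on $\dim X$, the case of a point being trivial.

By Proposition \ref{p-big}, we may assume that $L$ is big. Take a $\Q$-factorial dlt blowup and run an LMMP with scaling. By Proposition \ref{p-term} and Lemma \ref{l-transfer}, we may assume that $L$ is also nef. All lc places are now essential, so some $D\in|L|_\R$ contains no lc centre.

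Let $V$ be an lc centre. Apply Lemma \ref{l-restrict} with $X_i=X$ and $A=0$. By induction $L|_V$ is good, and hence semi-ample. Let $V\to T_V$ be its contraction. Clearly $\kappa(L,V)\le\dim T_V$.

Suppose that the inequality is strict. Consider the rational map on $V$ given by $\kappa(L,V)$ functions in $\cO(X\setminus\Supp D)$ that are algebraically independent on $V$. Through a very general point, its fibre contains a curve $C$ that is not contracted by $V\to T_V$. Then $\kappa(L,C)=0$ and $\mov L\cdot C=L\cdot C>0$, which contradicts (A).

So $\kappa(L,V)=\dim T_V$ for every $V$, and $L$ is semi-ample by Proposition \ref{p-semiample}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-1}]
Put $g=f\pi$. It suffices to show that $g^*D$ is abundant along every $V\subseteq W$ with $g(V)\not\subseteq\bB_+(D)$; this includes $V=W$.

Write $D\sim_\R G+E$, with $G$ ample and $E\geq0$ not containing $g(V)$. This gives $\kappa(g^*D,V)\geq\dim g(V)$. Next choose $G'$ with $G'$ and $G'-D$ ample. Lemma \ref{l-nu}(1) gives
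\[
\nu(g^*D,V)\le\nu(g^*G',V)=\dim g(V).
\]
By Lemma \ref{l-weak}, the two dimensions are equal.

The last assertion extends to other algebraically closed fields of characteristic zero by the Lefschetz principle. Indeed, the data are defined over a countable algebraically closed subfield, which embeds in $\C$. The hypotheses are unchanged by field extension, and a good log minimal model over $\C$ can be spread out and specialised.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-2}]
By Corollary \ref{c-1} and Proposition \ref{p-good}, we must show that $R(L)$ is finitely generated if and only if $L$ is good.

Suppose that $R(L)$ is finitely generated. On some resolution, the pullback of $L$ is $P+N$, where $P$ is semi-ample and $mN$ is the fixed part of the $m$-th system for all sufficiently divisible $m$. Since $L$ is big, $N=N_\sigma$.

Conversely, suppose that the pullback of $L$ has semi-ample positive part $P$. A general divisor $P'+N_\sigma$, with $P'\in|P|_\R$, is a convex combination of rational members of the same $\R$-linear system. All of these contain $N_\sigma$, so $N_\sigma$ is rational. Then $R(L)$ and $R(P)$ have a common Veronese subring, and $R(L)$ is finitely generated.
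\end{proof}

\begin{proof}[Proof of Corollary \ref{c-3}]
Let $V'\subseteq W$ map onto $V$. By Lemma \ref{l-kappa}(2), $\kappa(\pi^*L,V')=\kappa(L,V)$. By Lemma \ref{l-nu}(1), $\nu(\pi^*L,V')$ is the numerical dimension of $L|_V$. Now apply Theorem \ref{t-main} and Proposition \ref{p-good}.
\end{proof}

Finally, we show that the sections counted in Theorem \ref{t-main} cannot be replaced by sections on the individual centres. The construction is a variant of Zariski's example, using a non-torsion line bundle on a cycle of rational curves.

\begin{exa}\label{e-1}
Choose disjoint sets $P_1,P_2$ of twelve smooth points on a triangle in $\mathbb P^2$, each with four points on every side. Let $Y$ be the blowup of all these points, $h$ the pullback of a line, and $\Gamma\in|-K_Y|$ the transform of the triangle. Put
\[
H_j=4h-\sum_{p\in P_j}E_p,\qquad H=H_1+H_2.
\]
We have $H_1\sim h+\Gamma+\sum_{p\in P_2}E_p$, and $H_1$ has degree zero on these $E_p$ and on the components of $\Gamma$. So $H_1$ is nef and big, and likewise $H_2$.

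Since $\operatorname{Pic}^0(\Gamma)=\C^*$, we can choose the points so that $\cO_\Gamma(H_1)=\tau$ and $\cO_\Gamma(H_2)=\tau^{-1}$, with $\tau$ not torsion. As $H^1(Y,K_Y+H)=0$, some $G\in|H|$ is disjoint from $\Gamma$.

Let $\rho\colon X=\mathbb P(\cO(H_1)\oplus\cO(H_2))\to Y$. The tautological class $\xi$ is nef, and there are disjoint sections $\Sigma_j\sim\xi-\rho^*H_j$. Put $B=\rho^*\Gamma$ and $M=3\xi$. Then $(X,B+M)$ is log smooth and dlt, and $L\sim\xi+\rho^*H$ is nef and big.

The divisor $\Sigma_1+\Sigma_2+3\rho^*G\sim2L$ contains no lc centre. On each component $V\cong\mathbb P^1\times\mathbb P^1$ of $B$, the divisor $L$ is the pullback of $\cO(1)$ from a factor. So $L$ is semi-ample on every lc centre. However,
\[
H^0(B,mL)=\bigoplus_{a+b=m}H^0(\Gamma,\tau^{a-b})
\]
has dimension at most one. Hence $\kappa(L,V)=0<1=\nu(L,V)$. The pair has no good log minimal model, and $R(L)$ is not finitely generated.
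\end{exa}

\end{document}
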